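# Unbounded number of soliton bound states and a universal soliton potential in binary dipolar condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that two dark-antidark solitons in a binary dipolar condensate can bind at three or four distinct separations. We prove that, in the same quasi-one-dimensional model, the number of bound states of one pair is unbounded. Along explicit families of parameters it grows at least logarithmically with density, for either relative soliton sign, and with or without a roton minimum. We then use matched asymptotics to obtain the inter-soliton potential at fixed density near a continuous roton instability. Its oscillating part is universal and decays as the inverse cube of the separation at threshold. Below threshold, the net magnetic moments of the solitons terminate the sequence of bound states. Their number diverges as $(k_r/2\pi\kappa)\ln(k_r/\kappa)$, where $k_r$ is the roton wave number and $1/\kappa$ is the decay length of the soliton tails.

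## I. INTRODUCTION

Well-separated solitary waves interact through their tails, and oscillating tails allow binding at several distances [1]. When the profile obeys an ordinary differential equation, this mechanism can produce infinitely many bound states [2,3]. Bound states supported by nonmonotonic tails have also been found numerically in nonlocal optical media [4,5].

Dipolar Bose-Einstein condensates are a natural setting for this physics. Their spectrum can contain a roton [6], whose static imprint has now been observed at the edge of a uniform gas [7]. Dark solitons in one-component dipolar condensates are predicted to bind, with a potential that falls off as the inverse cube of the distance [8,9]. Single dark solitons have been constructed rigorously for nonlocal interactions [10].

Binary condensates also support dark-antidark solitons [11] and molecules formed from them [12]. For dipolar mixtures, Röhrs and Bisset [13] found numerically that the inter-soliton potential has three wells, or four for antiparallel dipoles. They attributed the wells to the spin roton and argued that more appear as it softens. To our knowledge there is no existence proof for these states, no formula for the potential, and no law for their number. The results of Refs. [2,3] do not apply directly, because the dipolar interaction has an algebraic tail.

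We address these questions analytically. We first prove that the model of Ref. [13] has arbitrarily many exact two-soliton bound states. We then derive the long-distance force, which confines the bound states to a finite range of separations. Finally, we obtain the potential and the number of bound states near the roton instability. The first result is a theorem. The other two rest on hypotheses stated below, and the last is an asymptotic expansion rather than a rigorous proof.

## II. FORMALISM

### A. System and interactions

Two components of equal mass $m$ and equal background density $n_0$ fill an infinite tube, with dipoles perpendicular to its axis. We set $\hbar=m=l=1$, where $l$ is the transverse oscillator length, and write the dipole lengths as $a^{\rm dd}_{ij}=b_ib_j$ with $b_i\propto\mu_i$. The quasi-one-dimensional Gross-Pitaevskii equations (GPEs) [13,14] are

$$
i\partial_t\psi_i=-\tfrac12\psi_i''+\sum_j\big(W_{ij}*|\psi_j|^2\big)\psi_i,\qquad W_{ij}=2a^{\rm loc}_{ij}\,\delta(x)+3b_ib_j\,w(x). \tag{1}
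$$

Here $a^{\rm loc}_{ij}=a_{ij}-b_ib_j$, the $a_{ij}$ are the scattering lengths, and

$$
\hat w(k)=1+Qe^{Q}\,{\rm Ei}(-Q)=\int_0^\infty\frac{te^{-t}\,dt}{t+Q},\qquad Q=\frac{k^2}{2}. \tag{2}
$$

In real space $w(x)=\frac12\int_0^\infty\tau^2e^{-\tau^2/2-\tau|x|}d\tau$, which behaves as $|x|^{-3}$ at large $|x|$.

The Bogoliubov branches are $\Omega_\pm^2=k^2\lambda_\pm(k)$, where $\lambda_\pm$ are the eigenvalues of

$$
L(k)=k^2/4+n_0\hat W(k). \tag{3}
$$

### B. Inter-soliton potential and force

States at rest have real wave functions. With $|\psi_i|=\sqrt{n_0}\,u_i$ and $f_i=u_i^2-1$, the grand-canonical energy relative to the uniform state is

$$
E[\mathbf u]=\frac{n_0}{2}\|\mathbf u'\|^2+\frac{n_0^2}{2}\langle\mathbf f,W*\mathbf f\rangle , \tag{4}
$$

where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the $L^2$ norm and product.

Let $E(R)$ be the minimum of Eq. (4) with pinned nodes $u_\alpha(0)=u_\beta(R)=0$. This is the constraint imposed by phase imprinting in Refs. [8,9,13]. Like-sign pairs have $\alpha=\beta$, and opposite-sign pairs have $\alpha\ne\beta$. Following the negative-mass convention of Ref. [13], we define

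$$
V(R)=E_\alpha+E_\beta-E(R), \tag{5}
$$

where $E_\alpha$ is the minimum with a single node. A *bound state* is a stationary solution of Eq. (1) at a local minimum of $V$.

Put $\boldsymbol\rho=n_0\mathbf f$ and $M=\mathbf b\cdot\boldsymbol\rho$. Multiplying the stationary GPEs by $\psi_i'$ and summing shows that the stress

$$
T=\tfrac12\sum_i\psi_i'^2-\boldsymbol\rho\cdot a^{\rm loc}\boldsymbol\rho-3M\,(w*M)-3\iint_{x_1<x<x_2}\!\!M(x_1)\,w'(x_2-x_1)\,M(x_2)\,dx_1dx_2 \tag{6}
$$

is constant on each interval free of nodes. It vanishes outside the pair. A deformation $x\to x+\xi(x)$ changes the energy by $-\int T\xi'dx$, so

$$
dV/dR=T\big|_{0<x<R}. \tag{7}
$$

If this force vanishes, $|\psi_i'|$ is continuous at both nodes. Reversing the sign of the wave function across each node then gives an exact solution of Eq. (1).

## III. RESULTS

### A. Arbitrarily many bound states

Fix a vector $\mathbf s$ with positive entries, and a dipole vector $\mathbf b\neq0$ not parallel to it. Define

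$$
\mathbf e=\frac{(s_2,-s_1)}{|\mathbf s|},\qquad \bar a=(\mathbf b\cdot\mathbf e)^2,\qquad \epsilon=(24n_0\bar a)^{-1/4},
$$

and consider the scattering lengths

$$
a_{ij}=s_is_j+(1+3g\epsilon^2)\,b_ib_j . \tag{8}
$$

The parameter $g$ controls the softness of the spin branch. We write $\kappa_0=\frac12\sqrt{2+g}$ and $q_0=\frac12\sqrt{2-g}$.

**Theorem.** *There is $g_0>0$ such that the following holds for each $g\in(-g_0,2)$ and each choice of $\alpha,\beta$. For small $\epsilon$ and $r=R/\epsilon\ge r_0$, with $r_0$ independent of $\epsilon$, the pinned state is unique, $V$ is continuously differentiable, and*

$$
\frac{8\epsilon}{n_0}V=-\mathcal A\,e^{-\kappa_0r}\big[\cos(q_0r+\theta_0)+o(1)\big]+O(\epsilon^2). \tag{9}
$$

*Here $\mathcal A>0$, $\theta_0$ and the $o(1)$ term are independent of $\epsilon$. The $o(1)$ term vanishes as $r\to\infty$, and the $O(\epsilon^2)$ term is uniform in $r$. The number of bound states with distinct separations satisfies*

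$$
N\ \ge\ \frac1{4\pi}\sqrt{\frac{2-g}{2+g}}\;\ln(n_0\bar a)-C, \tag{10}
$$

*with $C$ independent of $n_0$.*

The proof is in Appendix A. It does not assume that solitons exist or that they are nondegenerate. It also gives $\mathbf s\cdot\mathbf f\to0$ uniformly as $\epsilon\to0$. Each node is therefore accompanied by a peak in the other component, so these are dark-antidark pairs.

At $g=0$ the scattering lengths do not depend on density. For the main mixture of Ref. [13], with $a_{11}=a_{22}=140a_0$, $b_1^2=129.2a_0$ and $b_2=0$, this case is $a_{12}\approx39a_0$. Equation (8) also covers antiparallel and unequal dipoles.

The theorem clarifies the role of the roton. At fixed $p=\epsilon k>0$, the spin branch tends to $\Omega_-^2\propto p^4+gp^2+1$ as $\epsilon\to0$, so it has a roton minimum for $g<0$. For $g\ge0$ the matrix $k^2L(k)$ increases with $k$, and both branches are monotonic. Equation (10) holds in both cases. Multiple bound states thus reflect the complex zeros $p=\pm q_0\pm i\kappa_0$ of the limiting spectrum, and do not by themselves imply a roton minimum.

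### B. Dipolar cutoff of the sequence

Now fix any parameters with $L(k)>0$. Suppose that, as $R\to\infty$, the pinned pair converges to two isolated solitons near the nodes and to the uniform state elsewhere. Evaluating Eq. (6) at the midpoint gives (Appendix B)

$$
\frac{dV}{dR}=\frac{3C_3+o(1)}{R^4},\qquad C_3=3M_\alpha M_\beta , \tag{11}
$$

where $M_\alpha=\int M\,dx$ for the isolated soliton $\alpha$. In SI units $C_3=\mu_0\mathcal M_\alpha\mathcal M_\beta/4\pi$, where $\mathcal M=\sum_i\mu_i\int(n_i-n_0)\,dx$ is the net magnetic moment of a soliton.

This extends the inverse-cube tail of Refs. [8,9] to mixtures and gives its exact coefficient. If both moments are nonzero, the force has a fixed sign at large $R$ and no bound state exists there. The tail of $V$ is then attractive for like-sign pairs. It is repulsive for opposite-sign pairs when $\mu_1=-\mu_2$ and $a_{11}=a_{22}$, since $M_2=-M_1$.

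### C. Soliton tails near the roton instability

We next keep the density fixed and let the roton soften. Near its minimum,

$$
\lambda_-(k)\simeq\tfrac12\lambda''\big[(k-k_r)^2+\kappa^2\big],\qquad \kappa\ll k_r .
$$

Let $\mathbf c$ be the unit null vector of $L(k_r)$ at threshold, and put $\mathbf h=(c_1^2,c_2^2)$. Away from the soliton cores the modulation is small and has a slow envelope $A$:

$$
\mathbf f\simeq\sqrt{\frac{8\lambda''}{k_r^2\Gamma}}\ \mathbf c\ {\rm Re}\big[A(x)e^{ik_rx}\big].
$$

Appendix C derives the envelope energy,

$$
E=\mathcal K\int\big(|A'|^2+\kappa^2|A|^2+|A|^4\big)dx,\qquad \mathcal K=\frac{n_0\lambda''^2}{k_r^2\Gamma}, \tag{12}
$$

$$
\Gamma=\mathbf h\cdot\Big[1-\frac{k_r^2}{8}L(0)^{-1}-\frac{9k_r^2}{16}L(2k_r)^{-1}\Big]\mathbf h . \tag{13}
$$

The rest of this section uses two hypotheses.

1. The bifurcation is continuous, meaning $\Gamma>0$. This can be checked from Eq. (13).
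2. Each isolated soliton persists up to threshold, with a nonzero roton tail and no static zero modes other than those due to symmetry. We do not prove this, although Ref. [13] finds solitons close to threshold.

The decaying solutions of $A''=\kappa^2A+2|A|^2A$ are

$$
A=e^{i\theta_\alpha}\frac{\kappa}{\sinh\kappa(x+x_\alpha)} . \tag{14}
$$

The core fixes only the phase $\theta_\alpha$ and the offset $x_\alpha$, both finite at threshold. For $x_\alpha\ll x\ll1/\kappa$ we have $|A|\simeq1/x$, whatever the structure of the core. The nonlinearity thus saturates the tail, whereas linear response to a fixed source would give an amplitude diverging as $1/\kappa$.

### D. Universal inter-soliton potential

The two solitons produce tails $\cos(k_rx+\theta_\alpha)$ and $\cos[k_r(R-x)+\theta_\beta]$ between them. Their phase mismatch is

$$
\vartheta=k_rR+\theta_\alpha+\theta_\beta\pmod{2\pi}.
$$

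For $k_rR\gg1$ we may drop the offsets. Up to an overall phase and complex conjugation, matching then requires $A\simeq1/x$ as $x\to0$ and $A\simeq e^{i\vartheta}/(R-x)$ as $x\to R$.

This boundary-value problem also describes the mean-field critical Casimir effect with strong surface fields and a twist [16,17]. Forces due to a phase mismatch are familiar from presmectic films [18]. We solve it by the same method of first integrals. The quantities

$$
J={\rm Im}(A^*A'),\qquad H=|A'|^2-\kappa^2|A|^2-|A|^4
$$

are constant. Hence $\varrho=|A|^2$ obeys $\varrho'^2=4P$, with $P=\varrho^3+\kappa^2\varrho^2+H\varrho-J^2$. If $\varrho_0$ is the largest root of $P$, then

$$
R=\int_{\varrho_0}^\infty\frac{d\varrho}{\sqrt P},\qquad \vartheta=J\int_{\varrho_0}^\infty\frac{d\varrho}{\varrho\sqrt P},\qquad |\vartheta|\le\pi . \tag{15}
$$

These equations determine $H$ and $J$. The Hamilton-Jacobi relations for Eq. (12) are $\partial_RE|_\vartheta=-\mathcal KH$ and $\partial_\vartheta E=2\mathcal KJ$. Integrating the first and adding the dipolar term gives

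$$
\boxed{\,V(R)\simeq-\frac{\mathcal K\,\Theta(\kappa R,\vartheta)+C_3}{R^3}\,},\qquad \Theta=R^3\int_R^\infty H(R',\vartheta)\,dR'. \tag{16}
$$

The function $\Theta$ contains no parameter of the mixture or of the cores. The moments in $C_3$ remain finite at threshold (Appendix C).

The current $J$ vanishes only when $A$ is real up to a constant phase, that is, at $\vartheta=0$ or $\pi$. Each period therefore contains one barrier, at $\vartheta=0$, and one well, at $\vartheta=\pi$. This agrees with the anti-alignment rule observed in Ref. [13].

*At threshold*, scaling gives $\Theta=HR^4/3$. Let $\varpi=2\int_0^1(1-t^4)^{-1/2}dt\approx2.622$. Equation (15) with $J=0$ yields $R=\varpi(-H)^{-1/4}$ for $\vartheta=0$, and $R=\sqrt2\,\varpi H^{-1/4}$ for $\vartheta=\pi$. Thus $\Theta(0,0)=-\varpi^4/3$ and $\Theta(0,\pi)=4\varpi^4/3$, and the wells have depth

$$
\Delta V\simeq\frac{5\varpi^4}{3}\frac{\mathcal K}{R^3}\approx78.8\,\frac{\mathcal K}{R^3}. \tag{17}
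$$

The depth is the same for like-sign and opposite-sign pairs, and depends only on properties of the uniform mixture.

*For $\kappa R\gg1$*, the tails (14) superpose near the midpoint:

$$
A\simeq2\kappa\big[e^{-\kappa x}+e^{i\vartheta}e^{-\kappa(R-x)}\big].
$$

Then $H=-16\kappa^4e^{-\kappa R}\cos\vartheta$, and

$$
V\simeq16\mathcal K\kappa^3e^{-\kappa R}\cos\vartheta-\frac{C_3}{R^3}. \tag{18}
$$

### E. Number of bound states

Differentiating Eq. (16) gives

$$
\frac{dV}{dR}\simeq-2\mathcal Kk_rJ+\mathcal KH+\frac{3C_3}{R^4}.
$$

For $\kappa R\lesssim1$ the oscillating first term is of order $k_r/R^3$, while the others are of order $1/R^4$. At threshold there is therefore a bound state in every sufficiently distant period, so there are infinitely many.

Below threshold, Eq. (18) shows that wells persist while $16\mathcal Kk_r\kappa^3e^{-\kappa R}>3|C_3|/R^4$. For $C_3\ne0$, counting one well per period gives

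$$
N\simeq\frac{k_r}{2\pi\kappa}\,y_*,\qquad \frac{e^{y_*}}{y_*^4}=\frac{16\mathcal Kk_r}{3|C_3|\kappa}, \tag{19}
$$

where $y_*$ is the larger root. As $\kappa\to0$,

$$
N\simeq\frac{k_r}{2\pi\kappa}\Big[\ln\frac{k_r}{\kappa}+4\ln\ln\frac{k_r}{\kappa}+O(1)\Big]. \tag{20}
$$

Neither displayed term depends on the cores or on the dipole moments. Since $\kappa^2\propto\delta a=a_{12}^c-a_{12}$, where $a_{12}^c$ is the threshold, $N$ diverges as $\delta a^{-1/2}\ln(1/\delta a)$.

We can evaluate the bulk constants for the main mixture of Ref. [13], which has $n_0=667\,\mu{\rm m}^{-1}$ and $l=0.353\,\mu{\rm m}$. Equations (2) and (3) give $a_{12}^c\approx108.8a_0$ and $2\pi/k_r\approx2.66\,l$. The values reported there are about $110a_0$, including a 1% finite-size shift, and $2.7\,l$.

With $\mathbf h\approx(0.68,0.32)$, the three terms of Eq. (13) give $\Gamma\approx0.567-0.023-0.263\approx0.28$. The first hypothesis therefore holds, and

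$$
\mathcal K\approx1.1\,n_0\hbar\omega\,l^4,\qquad \kappa l\approx0.32\sqrt{\delta a/a_0},
$$

where $\omega$ is the trap frequency. The scaling regime requires $\delta a\lesssim a_0$, which is where the potential scan of Ref. [13] stops.

## IV. CONCLUSION

We proved that a single pair of dark-antidark solitons can have arbitrarily many bound states in the quasi-one-dimensional dipolar GPEs, where earlier simulations had found up to four. A roton minimum is not required. Near a continuous roton instability, matched asymptotics gives a universal oscillating potential. Its competition with the net soliton moments determines the number of bound states.

These results have limits. The theorem concerns the model at high density, where a real gas would occupy excited transverse modes, and it does not reach the instability. Equations (16)–(20) apply at fixed density but assume that the solitons survive to threshold. All results are static and at mean-field level. The lifetimes of the outer bound states against phonon emission remain to be determined.

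## Appendix A: Proof of the theorem

### 1. Scaled energy

Set $x=\epsilon y$, and define

$$
\tilde{\mathbf s}=\frac{\mathbf s}{\sqrt{3\bar a}},\qquad \tilde{\mathbf b}=\frac{\mathbf b}{\mathbf b\cdot\mathbf e},\qquad z=\tilde{\mathbf s}\cdot\mathbf f,\qquad \zeta=\tilde{\mathbf b}\cdot\mathbf f .
$$

Then $\mathbf f=\mathbf e\,\zeta+(\text{constant vector})\,z$. Equations (4) and (8) give $E=(n_0/8\epsilon)\,\mathcal E_\epsilon$, with

$$
\mathcal E_\epsilon=4\|\mathbf u'\|^2+\epsilon^{-2}\|z\|^2+g\|\zeta\|^2+K_\epsilon[\zeta], \tag{A1}
$$

$$
K_\epsilon[\zeta]=\int\frac{dp}{2\pi}\,\hat w_\epsilon|\hat\zeta|^2,\qquad \hat w_\epsilon=\int_0^\infty\frac{te^{-t}\,dt}{p^2+2\epsilon^2t}.
$$

We take $\mathbf u-1\in H^1$. Replacing $u_i$ by $|u_i|$ leaves the energy unchanged, so we may assume $u_i\ge0$.

The weight $te^{-t}$ has total mass 1 and mean 2. Jensen's inequality therefore gives

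$$
0\le m_\epsilon(p)\equiv\hat w_\epsilon^{-1}-p^2\le4\epsilon^2 . \tag{A2}
$$

Also $\hat w_\epsilon\ge\hat w_1$ for $\epsilon\le1$, and $\hat w_1\le1/2$.

We define $\mathcal E_0$ by imposing $z=0$ and setting $\hat w_0=p^{-2}$. The pinned minima then obey $\mathcal E_\epsilon(r)\le\mathcal E_0(r)$. Below, constants do not depend on $\epsilon$ or $r$. We decrease $g_0\le1$ finitely many times.

### 2. An interpolation inequality

For two configurations $\mathbf u,\mathbf v$, put $\eta_i=v_i^2-u_i^2$, $z_\eta=\tilde{\mathbf s}\cdot\boldsymbol\eta$, $\zeta_\eta=\tilde{\mathbf b}\cdot\boldsymbol\eta$, and

$$
I=4\sum_i\int u_i^2\big[(v_i/u_i)'\big]^2dy .
$$

**Lemma.** *If $\|\mathbf u'\|,\|\mathbf u\|_\infty,\|\mathbf v\|_\infty\le B$ and $\max_iu_i\ge1/2$ everywhere, then*

$$
\|\boldsymbol\eta\|^2\le C_B\big(I+\|z_\eta\|^2+K_1[\zeta_\eta]\big). \tag{A3}
$$

*Proof.* Divide the line into cells of length $\ell\le1$ with $B\sqrt\ell\le1/4$. On each cell $D$, some component satisfies $u_i\ge1/4$. For that component,

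$$
\eta_i'=2\eta_i\,u_i'/u_i+2v_iu_i\,(v_i/u_i)' ,
$$

so $\int_D|\eta_i'|\le C(\|\eta_i\|_D+I_D^{1/2})$, where the subscript restricts the integral to $D$.

Let $\mathsf P$ denote averaging over cells. Then $\|(1-\mathsf P)\eta_i\|_D^2\le\ell\,(\int_D|\eta_i'|)^2$. Both entries of $\mathbf e$ are nonzero, so $\zeta_\eta$ is a fixed linear combination of $\eta_i$ and $z_\eta$. Summing over cells gives

$$
\|(1-\mathsf P)\zeta_\eta\|^2\le C\|z_\eta\|^2+C\ell\big(\|\boldsymbol\eta\|^2+I\big).
$$

Let $\Pi$ project onto $|p|\le\pi/\ell$. On this band $|{\rm sinc}(p\ell/2)|\ge2/\pi$, so the step function $\mathsf P\zeta_\eta$ obeys $\|\mathsf P\zeta_\eta\|\le\frac\pi2\|\Pi\mathsf P\zeta_\eta\|$. Hence

$$
\|\zeta_\eta\|\le\big(1+\tfrac\pi2\big)\|(1-\mathsf P)\zeta_\eta\|+\tfrac\pi2\|\Pi\zeta_\eta\| .
$$

By Eq. (A2), $\|\Pi\zeta_\eta\|^2\le(\pi^2/\ell^2+4)K_1[\zeta_\eta]$. Finally, use $\|\boldsymbol\eta\|^2\le C(\|z_\eta\|^2+\|\zeta_\eta\|^2)$ and choose $\ell$ small enough to absorb the term $C\ell\|\boldsymbol\eta\|^2$. ∎

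### 3. Existence of pinned states

*Coercivity.* Choose $B_0$ with $s_i(B_0^2-1)\ge2\max(s_1,s_2)$ for both $i$. Wherever $u_i>B_0$, we have $\mathbf s\cdot\mathbf f\ge s_if_i/2$. Truncating $u_i$ at $B_0$ therefore changes $\mathbf f$ by at most $C|z|$.

Apply the lemma to the uniform state and the truncated configuration. This gives $\|\mathbf f\|^2\le C(\|\mathbf u'\|^2+\|z\|^2+K_1[\zeta])$. For small $g_0$ it follows that

$$
\mathcal E_\epsilon\ge c\big(\|\mathbf u'\|^2+\|\mathbf f\|^2+\epsilon^{-2}\|z\|^2\big),\qquad c>0, \tag{A4}
$$

with the last term absent at $\epsilon=0$. Since $|u_i-1|\le|f_i|$, this controls the $H^1$ norm of $\mathbf u-1$.

*The case $\epsilon=0$.* The constraint $z=0$ confines $\mathbf u$ to an ellipse. Let $\chi$ be arc length in the metric $4|d\mathbf u|^2$, measured from $(1,1)$, and write $\zeta=S(\chi)$. The function $S$ is smooth, with $S(0)=0$ and $S'(0)=1$. It is monotonic on the quarter ellipse $u_i\ge0$, whose ends are the two kinds of node. Then

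$$
\mathcal E_0=\int\big(\chi'^2+gS^2+Z^2\big)dy,\qquad Z'=S(\chi). \tag{A5}
$$

For $g<0$ we integrate by parts and replace $gS^2$ with $-gZS'\chi'$. If $g_0\max|S'|\le1$, the energy density is then at least $\frac12(\chi'^2+Z^2)$ for every allowed $g$. It is also convex in $\chi'$, so the direct method gives minimizers with one or two nodes.

Because $S$ takes both signs, there are compactly supported trial profiles that reach either node and have $\int S\,dy=0$. Placing two of them side by side gives $\mathcal E_\epsilon(r)\le\mathcal E_0(r)\le C$ for $r\ge r_0$, uniformly in $g$.

*The case $\epsilon>0$.* By Eq. (A4), a minimizing sequence $\mathbf u_n$ has a subsequence converging weakly in $H^1$ and locally uniformly. The limit $\mathbf u$ keeps the nodes. With $\mathbf d_n=\mathbf u_n-\mathbf u$, componentwise,

$$
u_n^2-1=(u^2-1)+\big[(1+d_n)^2-1\big]+2(u-1)d_n .
$$

The bracket tends weakly to zero, and the last term tends to zero in $L^2$. Hence $\mathcal E_\epsilon[\mathbf u_n]=\mathcal E_\epsilon[\mathbf u]+\mathcal E_\epsilon[1+\mathbf d_n]+o(1)$. The second term is nonnegative, so $\mathbf u$ is a minimizer.

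All these minimizers obey a common $H^1$ bound, and $\|z\|_\infty^2\le\|z\|\,\|z'\|\le C\epsilon$. For small $\epsilon$ they therefore satisfy the hypotheses of the lemma with a single $B$.

### 4. Uniqueness and differentiability

Away from its nodes, a minimizer satisfies

$$
2u_i''=u_i\big[\nu\,\tilde s_i+(g\zeta+\phi)\,\tilde b_i\big]. \tag{A6}
$$

For $\epsilon>0$ we have $\nu=z/\epsilon^2$ and $\phi=w_\epsilon*\zeta$.

For $\epsilon=0$, variation of Eq. (A5) gives

$$
\chi''=(gS+\phi)S'(\chi),\qquad \phi'=-Z,\qquad Z'=S(\chi). \tag{A7}
$$

The additive constant in $\phi$ is the multiplier for $\int S\,dy=0$, and $\phi$ is continuous across the nodes. Equation (A6) again holds, with $\nu$ the multiplier for $z=0$. It is a smooth function of $Y=(\chi,\chi',\phi,Z)$ that vanishes at $Y=0$.

If $\int(\chi'^2+Z^2)$ is small on a unit interval, then $Y$ is small there. Indeed, $Z$ and $Z''=S'\chi'$ are small in $L^2$, so $Z$, $S$ and $\chi$ are uniformly small. Equation (A7) then forces $\phi$ and $\chi'$ to be small. In particular, $Y\to0$ at infinity.

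Near the origin, Eq. (A7) reads $Y'=\mathsf AY+O(|Y|^2)$. Its characteristic equation is $p^4+gp^2+1=0$, so $\mathsf A$ has eigenvalues $\pm\kappa_0\pm iq_0$. Thus $Y$ and $\nu$ decay exponentially.

Equation (A6) is linear in $u_i$. An additional zero of $u_i\ge0$, or a zero slope at a node, would make $u_i$ vanish on a half-line or on all of $(0,r)$. The bound on $\|\mathbf f\|$ excludes both for large $r_0$.

We may therefore use the ground-state substitution, as in Ref. [19]. For any $\mathbf v$ with the same nodes, integration by parts and Eq. (A6) give

$$
4\|\mathbf v'\|^2-4\|\mathbf u'\|^2=I-2\langle\nu,z_\eta\rangle-2\langle g\zeta+\phi,\zeta_\eta\rangle . \tag{A8}
$$

The boundary terms at a node $y_0$ vanish because $v_i^2=o(|y-y_0|)$. Consequently,

$$
\mathcal E_\epsilon[\mathbf v]-\mathcal E_\epsilon[\mathbf u]=I+\epsilon^{-2}\|z_\eta\|^2+g\|\zeta_\eta\|^2+K_\epsilon[\zeta_\eta],
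$$

with the $z_\eta$ term absent at $\epsilon=0$. If $\mathbf v$ is also a minimizer, the left side is zero. For small $g_0$, the lemma then forces $\boldsymbol\eta=0$. This proves uniqueness, with one node or two.

The compactness argument above and uniqueness make the minimizer continuous in $r$. Now stretch an interval between the nodes. (At $\epsilon=0$, stretch $Z$ in a region where $\chi$ is small.) This turns a minimizer at $r$ into a competitor at any nearby $r'$, and conversely. The two resulting inequalities show that $\mathcal E_\epsilon(r)$ is continuously differentiable.

For $\epsilon>0$ the derivative is given by Eq. (7). For $\epsilon=0$ it is the Hamilton-Jacobi relation

$$
\mathcal E_0'(r)=-\mathcal H,\qquad \mathcal H=\chi'^2-gS^2-2\phi S-Z^2 , \tag{A9}
$$

where $\mathcal H$ is the conserved quantity of Eq. (A7), evaluated between the nodes.

### 5. Oscillation of the limiting potential

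Let $\mathcal E_0^\alpha$ denote the single-node minimum. Cutting off the tails of $Z$ for two isolated solitons gives

$$
\limsup_{r\to\infty}\mathcal E_0(r)\le\mathcal E_0^\alpha+\mathcal E_0^\beta .
$$

Conversely, any local limit of the pair around a node is admissible for the corresponding single-node problem. The energy density is nonnegative, so these limits must be the unique single-node minimizers. It follows that $\mathcal E_0(r)\to\mathcal E_0^\alpha+\mathcal E_0^\beta$, and that the energy far from both nodes is uniformly small.

Hence $Y$ is small on $[y_0,r-y_0]$ for a fixed large $y_0$. Variation of constants gives

$$
|Y(y)|\le C\big(e^{-\kappa_0y}+e^{-\kappa_0(r-y)}\big) \tag{A10}
$$

there. One first obtains a slightly smaller rate, and then inserts it into the quadratic remainder. Similar bounds hold outside the pair, and $Y$ is bounded near the nodes. Thus $\|\nu\|$ and $\|\phi\|$ are bounded uniformly in $r$.

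Let $P_s$ and $P_u$ project onto the stable and unstable planes of $\mathsf A$. Then

$$
e^{-\mathsf Ar/2}P_sY(r/2)=e^{-\mathsf Ay_0}P_sY(y_0)+\int_{y_0}^{r/2}e^{-\mathsf Ay}P_s\,O(|Y|^2)\,dy .
$$

By Eq. (A10) the integrand is $O(e^{-\kappa_0y})$. By dominated convergence, the right side tends to the tail amplitude $\xi_s=\lim_{y\to\infty}e^{-\mathsf Ay}P_sY_\alpha(y)$ of the isolated soliton.

This amplitude is nonzero. If it vanished, the same integral equations would give

$$
\sup_{t\ge y}e^{\kappa_0t}|Y_\alpha|\le Ce^{-\kappa_0y}\Big(\sup_{t\ge y}e^{\kappa_0t}|Y_\alpha|\Big)^2 .
$$

Then $Y_\alpha$ would vanish for large $y$, and hence for all $y>0$, contradicting the presence of a node. In the same way, $e^{\mathsf Ar/2}P_uY(r/2)\to\xi_u\ne0$.

The quadratic part of $\mathcal H$ defines a nondegenerate symmetric bilinear form $\mathcal H_2$ that is invariant under $e^{\mathsf At}$. It therefore vanishes on each of the two planes and pairs them nondegenerately. Evaluating $\mathcal H$ at the midpoint gives

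$$
\mathcal H=2\mathcal H_2\big(e^{\mathsf Ar}\xi_s,\xi_u\big)+o(e^{-\kappa_0r}).
$$

Since $q_0\ne0$, the vectors $e^{\mathsf Ar}\xi_s$ span the stable plane. The first term is thus a damped cosine of nonzero amplitude. Integrating Eq. (A9) yields

$$
\mathcal E_0(r)-\mathcal E_0^\alpha-\mathcal E_0^\beta=\mathcal A\,e^{-\kappa_0r}\big[\cos(q_0r+\theta_0)+o(1)\big],\qquad \mathcal A>0 . \tag{A11}
$$

### 6. Comparison with the full model

Let $\mathbf u$ be the minimizer at $\epsilon=0$, and let $\mathbf v$ be the minimizer at $\epsilon>0$ with the same nodes. We use Eq. (A8), together with $\zeta=-\phi''$ and $K_0[\zeta]=\|\phi'\|^2$ for $\mathbf u$. Completing two squares gives the identity

$$
\begin{aligned}
\mathcal E_\epsilon[\mathbf v]-\mathcal E_0[\mathbf u]={}&I+\epsilon^{-2}\|z_\eta-\epsilon^2\nu\|^2+K_\epsilon[\zeta_\eta-m_\epsilon\phi]+g\|\zeta_\eta\|^2\\
&-\epsilon^2\|\nu\|^2-\langle\phi,m_\epsilon\phi\rangle ,
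\end{aligned}
$$

where $m_\epsilon$ acts as a Fourier multiplier.

Now apply $\epsilon^{-2}\ge1$, $K_\epsilon\ge K_1$, Eq. (A2), and $|X-X'|^2\ge\frac12|X|^2-|X'|^2$. The right side is at least

$$
\tfrac12\big(I+\|z_\eta\|^2+K_1[\zeta_\eta]\big)+g\|\zeta_\eta\|^2-C\epsilon^2\big(\|\nu\|^2+\|\phi\|^2\big).
$$

For small $g_0$, the lemma makes the sum of the first two terms nonnegative. Therefore

$$
0\le\mathcal E_0(r)-\mathcal E_\epsilon(r)\le C\epsilon^2
$$

uniformly in $r$. The same estimate holds with one node. Together with Eq. (A11), this proves Eq. (9).

For $r_1\le r\le\kappa_0^{-1}\ln\epsilon^{-2}-C$, with $r_1$ fixed and large, each error in Eq. (9) is below $\frac14\mathcal Ae^{-\kappa_0r}$. Then $V$ alternates in sign at successive extrema of the cosine, so every full period contains a local minimum. By Sec. II B, each minimum is an exact stationary state. The period is $2\pi/q_0$, and $\ln\epsilon^{-2}=\frac12\ln(24n_0\bar a)$. Counting periods gives Eq. (10). ∎

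## Appendix B: Algebraic tail

With $\varphi_i=u_i-1$, the pinned GPEs read, componentwise,

$$
2L\boldsymbol\varphi=-n_0W*\boldsymbol\varphi^2-n_0\boldsymbol\varphi\,(W*\mathbf f)+\text{point sources at the nodes}.
$$

The matrix $L(k)$ is positive definite and smooth, apart from a $k^2\ln|k|$ term at $k=0$. The kernel of $L^{-1}$ and its derivative are therefore $O((1+|x|)^{-3})$.

The weight $\sigma(x)=(1+|x|)^{-3}+(1+|x-R|)^{-3}$ obeys $(1+|x|)^{-3}*\sigma\le C\sigma$, uniformly in $R$. Outside fixed neighborhoods of the cores, $\boldsymbol\varphi$ and $W*\mathbf f$ are small by hypothesis. The nonlinear terms there can be absorbed in the supremum norm with weight $\sigma+\delta$. Letting $\delta\to0$ gives $|\boldsymbol\varphi|+|\boldsymbol\varphi'|\le C\sigma$.

At $x=R/2$, the first three terms of Eq. (6) are then $O(R^{-6})$. So is the part of the double integral in which $x_1$ or $x_2$ lies within $R/4$ of the midpoint. In the remaining part, $R^4w'(x_2-x_1)$ is bounded and tends to $-3$ near the cores. Dominated convergence gives $R^4T\to9M_\alpha M_\beta$, which is Eq. (11).

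## Appendix C: Envelope energy

We follow the standard amplitude expansion [15]. Equation (4) gives

$$
\frac E{n_0}=\tfrac12\langle\mathbf f,L\mathbf f\rangle+\tfrac18\sum_i\int\big(-f_i+f_i^2-\dots\big)f_i'^2\,dx .
$$

Insert $\mathbf f=\mathbf c\,B\cos k_rx+\mathbf f_0+\mathbf f_2\cos2k_rx$, with $\mathbf f_0,\mathbf f_2=O(B^2)$. To fourth order in $B$, the averaged energy density is

$$
\tfrac14\lambda_-B^2+\tfrac12\mathbf f_0\cdot L(0)\mathbf f_0+\tfrac14\mathbf f_2\cdot L(2k_r)\mathbf f_2-\frac{k_r^2B^2}{32}\,\mathbf h\cdot(2\mathbf f_0+3\mathbf f_2)+\frac{k_r^2B^4}{64}|\mathbf h|^2 .
$$

It is minimized by

$$
\mathbf f_0=\frac{k_r^2B^2}{16}L(0)^{-1}\mathbf h,\qquad \mathbf f_2=\frac{3k_r^2B^2}{16}L(2k_r)^{-1}\mathbf h ,
$$

which leaves the quartic term $k_r^2\Gamma B^4/64$.

For a slowly varying complex $B$, the quadratic term becomes $\frac18\lambda''(|B'|^2+\kappa^2|B|^2)$. Rescaling $B=(8\lambda''/k_r^2\Gamma)^{1/2}A$ gives Eq. (12).

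In the matching region $A\sim1/x$, so the retained terms scale as $x^{-4}$. Each omitted term has at least one more power of $1/x$ or $\kappa$. Near the cores these terms shift $\theta_\alpha$ and $x_\alpha$. Between the cores they give relative corrections of order $1/k_rR$ and $\kappa/k_r$, up to logarithms. By the second hypothesis, the cores respond linearly to the current $J=O(R^{-3})$, which changes the energy only at order $J^2$.

The gradient expansion omits the $k^2\ln|k|$ term of $L$, which acts on the nonoscillating part of the density. Outside the cores this part is $\mathbf f_0\propto|A|^2=O(x^{-2})$, which is integrable. The moments $M_\alpha$ therefore remain finite at threshold, and this term contributes the $C_3/R^3$ in Eq. (16). Its coupling to the redistribution of $\mathbf f_0$ is of order $R^{-4}$, again up to logarithms.
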